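\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\begin{document}
\title[Random dense subgroups of Lie groups]
{A Short Proof That Random Small Elements Generate
a Dense Subgroup of a Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The result}
We give a short proof of the following result of Winkelmann \cite{W}.

\begin{theorem}
Every connected real Lie group $G$ has a relatively compact open
neighbourhood $W$ of the identity with the following property.
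If $n=\dim G$, then with probability one $n+1$ random elements
$g_0,\ldots,g_n$ of $W$ generate a dense subgroup of $G$.
\end{theorem}

The idea is to enlarge a non-dense subgroup to a proper closed
subgroup $H$ of the largest possible dimension. One short element of
$H$ then reveals that $G/H$ is a circle, and this imposes an integral
relation on the logarithms of the generators.
The argument needs no Cartan subalgebras, no theory of nilpotent
groups, no form of the Zassenhaus theorem and no induction.
Earlier proofs, and the ideas borrowed from them, are discussed in
section~\ref{earlier}.

\section{Preparations}
Throughout, $G$ is a connected real Lie group and $\fg$ is its Lie
algebra, equipped with a Euclidean norm. The identity component of a
closed subgroup $H$ is denoted by $H^0$.

\subsection{The probability measure}
Random elements of $W$ are drawn independently from a Haar measure,
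normalized to give $W$ mass one. Our $W$ will be the diffeomorphic
image of a ball $B\subset\fg$ under $\exp$. In this chart Haar measure
has a smooth positive density. It therefore suffices to prove density
of $\langle\exp X_0,\ldots,\exp X_n\rangle$ for Lebesgue almost all
$(X_0,\ldots,X_n)\in B^{n+1}$.

\subsection{Small elements}
Besides the correspondence between Lie groups and Lie algebras we use
two textbook facts (see \cite[Chapter~2]{V}).

\begin{fact}[Cartan]\label{cartan}
A closed subgroup $H\subset G$ is an embedded Lie subgroup. If
$Y\in\fg$ is sufficiently small (depending on $H$) and $\exp Y\in H$,
then $Y\in\Lie H$.
\end{fact}

\begin{fact}[Campbell--Hausdorff]\label{bch}
For all sufficiently small $Z,Y\in\fg$,
\[
\log(\exp Z\exp Y)=Y+Z+\tfrac12[Z,Y]+\cdots,
\]
where the series converges and the omitted terms are linear
combinations of iterated brackets involving both $Z$ and $Y$.
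\end{fact}

\begin{lemma}\label{ball}
There is an open ball $B\subset\fg$ centred at $0$, mapped
diffeomorphically by $\exp$ onto a relatively compact open subset of
$G$, such that for all $X,Y\in B$:
\begin{enumerate}
\item[(a)] Every linear subspace of $\fg$ invariant under
$\Ad(\exp X)$ is invariant under $\ad X$.
\item[(b)] $\exp X\exp Y\exp(-X)\exp(-Y)=\exp Z$ with
$|Z|\le\frac12|Y|$.
\item[(c)] Every ideal of $\fg$ containing this $Z$ contains $[X,Y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to check each assertion for $X$ and $Y$ near $0$.
Put $T=\Ad(\exp X)=e^{\ad X}$. Then (a) follows from
\begin{equation}\label{log}
\ad X=\log T=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(T-I)^j .
\end{equation}
The logarithm $Z$ of the commutator is a smooth function of $(X,Y)$
which vanishes when $X=0$ and when $Y=0$. Hence $|Z|\le C|X||Y|$ for
a constant $C$, giving (b).

Finally, $TY=\log(\exp Z\exp Y)$ by the definition of $Z$.
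By fact~\ref{bch}, an ideal containing $Z$ contains $(T-I)Y$.
Being $T$-invariant, it contains $(T-I)^jY$ for all $j\ge1$, and so it
contains $[X,Y]$ by \eqref{log}.
\end{proof}

We fix such a ball $B$ and set $W=\exp B$.

\subsection{The commutative case}
All we need about vector groups is the following.

\begin{lemma}\label{forms}
For almost all $(X_0,\ldots,X_n)\in(\R^n)^{n+1}$, the $X_i$ span
$\R^n$ and no non-zero linear form takes integer values at all of them.
\end{lemma}
\begin{proof}
Write the $X_i$ as columns. For $m\in\Z^{n+1}\setminus\{0\}$ let
\[
P_m(X_0,\ldots,X_n)=\det
\begin{pmatrix} m_0&\cdots&m_n\\ X_0&\cdots&X_n\end{pmatrix}.
\]
This is a non-zero polynomial: if $m_j\ne0$, take $X_j=0$ and let the
other $X_i$ be a basis. So at almost every tuple none of the countably
many $P_m$ vanishes. At such a tuple the last $n$ rows are
independent, so the $X_i$ span $\R^n$. Suppose that $\lambda\ne0$ is a
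linear form and that all $m_i=\lambda(X_i)$ are integers. Then
$m\ne0$ and the first row is a linear combination of the others.
Thus $P_m$ vanishes, a contradiction.
\end{proof}

\section{Proof of the main result}

\begin{proposition}\label{circle}
Suppose that $X_0,\ldots,X_k\in B$ generate the Lie algebra $\fg$ and
that the elements $g_i=\exp X_i$ generate a non-dense subgroup of $G$.
Then there is a surjective Lie group homomorphism $\chi:G\to\R/\Z$
with $\chi(g_i)=0$ for all $i$.
\end{proposition}
\begin{proof}
Among the proper closed subgroups of $G$ containing all $g_i$, choose
one of maximal dimension. Call it $H$ and let $\fh=\Lie H$.
Since $G$ is connected, $\fh\ne\fg$.

Each $\Ad(g_i)$ preserves $\fh$, so each $\ad X_i$ does, by
lemma~\ref{ball}(a). As the $X_i$ generate $\fg$, it follows that
$\fh$ is an ideal. Hence $H^0$ is normal in $G$.

Consider the set
\[
S=\{Y\in B\setminus\fh:\exp Y\in H\}.
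\]
It contains at least one $X_i$, and $\delta=\inf_{Y\in S}|Y|$ is
positive by fact~\ref{cartan}. Choose $Y\in S$ with $|Y|<2\delta$.
The commutator of $g_i$ and $\exp Y$ lies in $H$, and by
lemma~\ref{ball}(b) it equals $\exp Z_i$ with $Z_i\in B$ and
$|Z_i|<\delta$. So $Z_i\notin S$, which forces $Z_i\in\fh$.
Now lemma~\ref{ball}(c) gives $[X_i,Y]\in\fh$ for all $i$.
Therefore the image of $Y$ in $\fg/\fh$ is central.

Consequently $\exp(\R Y)$ has central image in the connected group
$G/H^0$, and in particular it normalizes $H$. Thus $L=\exp(\R Y)H$ is
a group in which $H$ is normal. Since $\exp Y\in H$, we have
\[
L=\exp([0,1]Y)\,H .
\]
This is the product of a compact set and a closed set, so $L$ is
closed. Its Lie algebra contains $\fh$ and $Y$, so $\dim L>\dim H$.
By the choice of $H$ we get $L=G$.

Hence $H$ is normal in $G$, and $t\mapsto\exp(tY)H$ maps $\R/\Z$
homomorphically onto the non-trivial Lie group $G/H$. A quotient of
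the circle by a proper closed subgroup is again a circle. So we can
take for $\chi$ the projection $G\to G/H\simeq\R/\Z$.
\end{proof}

\begin{proof}[Proof of the theorem]
Identify $\fg$ with $\R^n$. Almost every
$(X_0,\ldots,X_n)\in B^{n+1}$ has the two properties in
lemma~\ref{forms}. If for such a tuple the $\exp X_i$ generated a
non-dense subgroup, proposition~\ref{circle} would provide a
homomorphism $\chi$ onto $\R/\Z$ vanishing on them. Its differential
$\lambda:\fg\to\R$ is non-zero and satisfies
$\chi(\exp X)=\lambda(X)+\Z$. Thus $\lambda(X_i)\in\Z$ for all $i$,
a contradiction.
\end{proof}

\section{Optimality}
As noted in \cite[\S4]{W}, the number $n+1$ is sharp for $G=\R^n$,
$n\ge 1$, where $n$ vectors either lie in a hyperplane or generate a
lattice. The same section shows that $W$ cannot be an arbitrary
relatively compact open set. It also remarks that any neighbourhood
on which iterated commutators tend to the identity (a
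``$Z$-neighbourhood'') will do. That remark goes beyond the statement
of the theorem and is not reproved here.

On the other hand, our argument yields an explicit test for density.
Expanding $P_m$ along its first row shows that
$\exp X_0,\ldots,\exp X_n\in W$ generate a dense subgroup whenever the
$n+1$ maximal minors of the matrix $(X_0,\ldots,X_n)$ are linearly
independent over $\Q$. For many groups it also gives a smaller number
of generators.

\begin{corollary}\label{fewer}
Let $G'$ be the closure of the commutator group of $G$ and
$d=\dim G/G'$. Suppose that the Lie algebra $\fg$ can be generated by
$r$ elements. If $k\ge\max(r,d+1)$, then with probability one $k$
random elements of $W$ generate a dense subgroup.
\end{corollary}
\begin{proof}
Take one generating $k$-tuple in $\fg$ and iterated brackets of its
entries which form a basis of $\fg$. The determinant of these brackets
is a non-zero polynomial on $\fg^k$, so almost every $k$-tuple
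generates $\fg$. Every homomorphism $\chi$ as in
proposition~\ref{circle} factors through $G/G'$. We conclude as above,
applying lemma~\ref{forms} to the images of the first $d+1$ logarithms
in $\Lie(G/G')\simeq\R^d$.
\end{proof}

\section{Perfect Lie groups and earlier proofs}\label{earlier}
If $G=G'$, there is no homomorphism onto the circle. In that case
proposition~\ref{circle} is the density criterion of Breuillard and
Gelander \cite[Theorem~2.1]{BG}, who credit Kuranishi \cite{K} with
similar statements. Our proof that $\fh$ is an ideal, by way of
\eqref{log}, is taken from \cite{BG}. The observation that a shortest
element is central, because its commutators with small elements are
shorter still, goes back to the proofs of Jordan's theorem by
Bieberbach and Frobenius. It also underlies the work of Zassenhaus
(see \cite[Chapter~VIII]{R}). Lemma~\ref{forms} is the familiar
condition from Kronecker's theorem, and it is used in this role in
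\cite{W}. Testing generation on maximal subgroups is standard; for its
use in computing the topological rank of a Lie group see \cite{AN}.

The proof in \cite{W} adds one generator at a time. Using regular
elements and Cartan subalgebras, it shows in a three-case induction
that the dimension of the closure grows until a nilpotent quotient is
reached. Two further inductions along the central series then reduce
the problem to the commutative case.

The shortest route we can assemble from the literature replaces the
first half of this by the argument of \cite{BG}, and it too leads to
proposition~\ref{circle}. It relies on the
Zassenhaus--Kazhdan--Margulis theorem, in a strengthened form that
passes to quotients and gives nilpotence of Lie algebras as well as of
groups. Afterwards it still needs the nilpotent and commutative cases
from \cite{W}.

What is contributed here is the direct proof of
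proposition~\ref{circle}. Once $H$ has maximal dimension, the first
central direction already fills $G/H$. So there is no need to prove
that a quotient is nilpotent, nor to analyse such a quotient.

\end{document}
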